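\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\W}{\mathbf W}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Trapping of Brownian orbits and absence of finitary coding for the L\'evy transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubins and Smorodinsky showed that a discrete version of the L\'evy transformation is a Bernoulli shift, through a coding which is finitary. We prove that the Brownian L\'evy transformation, although it is exact, has no such coding: the sequence of iterates of a Brownian path is not a finitary factor of any i.i.d.\ sequence. This already fails for the signs of the iterates at two given times.

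The obstruction is a trapping phenomenon. With probability at least $\exp(-N^{2/3+o(1)})$, the first $N$ iterates are all nearly constant on a given time interval and none of them vanishes there. In particular, large deviations in the ergodic theorem are not exponentially rare. On the way, we show that the value of an iterate remains diffuse, up to a subpolynomial factor, when the values of all the preceding iterates are known.
\end{abstract}

\begin{flushleft}
{\it Mathematics Subject Classification}: 37A50, 37A35, 60J65, 60F10.\\
{\it Keywords}: Brownian motion, L\'evy transformation, Bernoulli shift, finitary coding, large deviations, local time.
\end{flushleft}

\section*{Introduction}

Let $B$ be a real Brownian motion started at $0$ and $L$ its local time at $0$. The process
$$\T B=\int_0^\cdot \sgn(B_s)\,dB_s=|B|-L$$
is again a Brownian motion. The L\'evy transformation $\T$ therefore preserves Wiener measure on the space $\W$ of continuous paths vanishing at $0$, which we equip with uniform convergence on compact sets. We write $B^n=\T^nB$.

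The ergodicity of $\T$ was asked for in the book of Revuz and Yor~\cite{RY}. Malric proved that the zeros of the iterates are dense in $\R_+$~\cite{M03}, and then that almost every orbit is dense in $\W$~\cite{M12}. Brossard and Leuridan~\cite{BL} gave another proof of the latter theorem. Prokaj~\cite{P13,P14} found sufficient conditions for mixing and for exactness, and Ling~\cite{Ling} has recently verified them: $\T$ is exact.

In discrete time much more is known. Dubins and Smorodinsky~\cite{DS} proved that their version of the transformation for simple random walk is a Bernoulli shift, whose symbols are the families of signs forgotten at each step. As their transformation deletes steps of the walk, any initial segment of the walk can be read off from finitely many symbols. Now that exactness is established, it is natural to ask whether Brownian motion can be coded in a similar way. We allow any i.i.d.\ source, and we allow the coding to look in both directions.

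\begin{defi}{\bf (Finitary factors)}

Let $\zeta=(\zeta_n)_{n\in\Z}$ be i.i.d.\ with values in an arbitrary measurable space, and let $\phi$ be a measurable map from sequences to a separable metric space. We call $\phi$ finitary if, for every open set $U$, the event $\{\phi(\zeta)\in U\}$ is almost surely a countable union of events each of which depends on finitely many $\zeta_n$. A finitary factor of an i.i.d.\ sequence is a process having the law of $(\phi(\zeta_{n+\cdot}))_{n\ge0}$ for such $\zeta$ and $\phi$.
\end{defi}

This includes the usual finitary codings. When the $\zeta_n$ take values in a Polish space, it also includes every map whose restriction to a set of full measure is continuous.

\begin{theo}\label{coding}{\bf (Absence of finitary coding)}

The sequence $(B^n)_{n\ge0}$ is not a finitary factor of an i.i.d.\ sequence. Neither is the four-valued sequence $(\sgn B^n_1,\sgn B^n_2)_{n\ge0}$.
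\end{theo}

Each of the two sequences of signs is a fair coin tossing, since $\sgn B^n_t$ is independent of $B^{n+1}$. They nevertheless agree over long stretches far more often than a finitary coding would permit. This is the content of our main estimate.

\begin{theo}\label{trap}{\bf (Trapping)}

Let $0<s<t$ and $\eps>0$. For all large $N$, the following event has probability at least $\exp(-N^{2/3+\eps})$: on the interval $[s,t]$, each of the paths $B^0,\dots,B^{N-1}$ has no zero and has oscillation at most $N^{-1/3}$.
\end{theo}

Thus the entrance time of the orbit into the open set $\{w:|w(2)-w(1)|>1\}$, which is finite by Malric's theorem, has no exponential moment. Likewise, the ergodic averages of the bounded Lipschitz function $w\mapsto 1\wedge|w(2)-w(1)|$ satisfy no exponential deviation bound.

We do not prove a matching upper bound in Theorem~\ref{trap}, and we do not decide whether $\T$ is Bernoulli through a coding which is merely measurable. The proof uses only classical facts about Brownian motion. It rests on three ideas.

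\paragraph{A cursor among walls.}
Between two zeros of $B^0,\dots,B^{N-1}$, all these paths have the same increments up to sign. One may thus picture $B^0$ as a cursor moving on a line among $N$ walls, the $k$th wall being the place where $B^k$ would vanish. The walls move only when the cursor touches one of them. If they were independent and evenly spread, an interval of length $w$ around the cursor would be empty with probability $e^{-cNw}$, and the cursor would stay in it for a unit of time with probability $e^{-c/w^2}$. The choice $w=N^{-1/3}$ gives the exponent $2/3$, as in the trapping problem of Donsker and Varadhan~\cite{DV}. But the walls are functions of a single path, and conditioning some of them distorts the law of all the others. So we first let the path run freely, and only afterwards steer it so as to empty an interval.

\paragraph{Conditional diffuseness.}
The free phase provides the following substitute for independence.

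\begin{theo}\label{diffuse}{\bf (An iterate given the preceding ones)}

Let $\e$ be an exponential variable of mean $1$, independent of $B$. For every $\eps>0$ there are constants $g$ and $C$ with the following property. If $g\le k\le N$ and $w\ge1/N$, and if $A\subset\R^k\times\R$ is a Borel set whose sections $A_v\subset\R$ all have Lebesgue measure at most $w$, then
$$P\big[(B^0_\e,\dots,B^k_\e)\in A\big]\le CN^\eps w .$$
\end{theo}

To prove it, we insert tiny loops at zeros of $B^{k-g}$. They leave the earlier iterates unchanged. Since local time fluctuates like a Brownian motion in the space variable, each subsequent iteration amplifies their effect.

\paragraph{Emptying an interval at almost linear cost.}
By accumulating local time at one wall, the cursor translates the walls of higher index. We arrange such translations in a recursive scheme which treats the walls in increasing order. Up to logarithms, its cost is the number of walls found in a given set of length $O(w)$ when their turn comes. Theorem~\ref{diffuse} bounds this number by $N^{1+\eps}w$, whatever the steering has done before.

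\subsection*{Plan of the article}

In Section~\ref{general} we deduce Theorem~\ref{coding} from Theorem~\ref{trap} and introduce the Markov process formed by the iterates. The next three sections concern the free phase:
\begin{itemize}
\item in Section~\ref{isolation} we show that, at a typical zero of one iterate, the others are not too close to $0$;
\item in Section~\ref{amplification} we study the amplification of small perturbations;
\item in Section~\ref{conditional} we prove Theorem~\ref{diffuse}.
\end{itemize}
Section~\ref{walls} describes the steering and is independent of these three sections. Theorem~\ref{trap} is proved in Section~\ref{end}. Section~\ref{comparison} compares our tools with earlier ones.

\section{General results}\label{general}

\subsection{Finitary factors cannot be trapped}

The following observation is classical; see~\cite{MS,Steif} for stronger forms and for its use as an obstruction.

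\begin{lemm}\label{classical}{\bf (Exponential entrance times)}

Let $(Y_n)$ be a finitary factor of an i.i.d.\ sequence and $U$ an open set with $P[Y_0\in U]>0$. Then $P[Y_n\notin U\text{ for all }n<N]$ decays exponentially in $N$.
\end{lemm}

\begin{proof}
Some event $F$ of positive probability, depending only on $\zeta_{-m},\dots,\zeta_m$, is almost surely contained in $\{\phi(\zeta)\in U\}$. Its translates by multiples of $2m+1$ are independent. The probability in question is therefore at most $(1-P[F])^{\lfloor N/(2m+1)\rfloor}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coding} from Theorem~\ref{trap}]
Take $[s,t]=[1,2]$. On the event of Theorem~\ref{trap}, no $n<N$ satisfies $|B^n_2-B^n_1|>1$, and no $n<N$ satisfies $\sgn B^n_1\ne\sgn B^n_2$. The conclusion of Lemma~\ref{classical} thus fails for both sequences.
\end{proof}

\subsection{Cascades}

\begin{defi}{\bf (Cascade)}

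The cascade started from $x=(x_0,\dots,x_n)$ and driven by a Brownian motion $\beta$ is defined by
$$X^0=x_0+\beta,\qquad X^{k+1}=x_{k+1}+\int_0^\cdot\sgn(X^k_s)\,dX^k_s=x_{k+1}+|X^k|-|x_k|-L^k,$$
where $L^k$ is the local time of $X^k$ at $0$. We call $X^k$ the particle $k$.
\end{defi}

The iterates $B^k$ form the cascade started from $0$. A cascade is a strong Markov process with the Brownian scaling property. Each particle is a Brownian motion in the filtration of $\beta$, and consecutive particles form a cascade. Two properties will be used constantly.
\begin{itemize}
\item {\it Rigidity.} On a time interval where $X^i,\dots,X^{j-1}$ do not vanish, the increments of $X^j$ are those of $X^i$, multiplied by a constant sign.
\item {\it Triangularity.} The displacement $X^k-x_k$ is a function of $\beta$ and of $x_0,\dots,x_{k-1}$. It does not depend on $x_k$.
\end{itemize}

We also recall two facts~\cite[Chapters VI and XII]{RY}. The excursions of a given sign which reach distance $d$ occur at rate $1/(2d)$ per unit of local time. For a Brownian motion started from $x$, the time $\sigma_\ell$ at which the local time at $0$ exceeds $\ell$ satisfies
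\begin{equation}\label{tail}
P[\sigma_\ell>t]\le(|x|+\ell)/\sqrt t .
\end{equation}
The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Isolation of a particle at its zeros}\label{isolation}

Distinct iterates may have common zeros~\cite{M95}. We need to know that zeros chosen according to local time are far from being common, uniformly in the starting point.

\begin{lemm}\label{pair}{\bf (Position and local time are rarely both prescribed)}

Let $X$ and $X'$ be Brownian motions with local times $L$ and $L'$ at $0$, and let $z\in\R$ and $T>0$. As $\eta\to0$,
$$\int_0^T\I_{\{|X_t|\le\eta,\ |L_t-z|\le2\eta\}}\,dL'_t\longrightarrow0$$
in probability, uniformly in $z$, in the starting points and in the joint law of $X$ and $X'$.
\end{lemm}

\begin{proof}
Let $x=|X_0|$. On $\{L_t>0\}$, the pair $(|X_t|,L_t)$ has density
$$\sqrt{2/(\pi t^3)}\,(x+y+l)\,e^{-(x+y+l)^2/2t}\le C/t .$$
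On $\{L_t=0\}$, the reflection principle shows that $|X_t|$ has density at most $Cy/t$ at $y$. Hence $P[|X_t|\le2\eta,\ |L_t-z|\le3\eta]\le C\eta^2/t$.

Cover $[0,T]$ by the intervals $[(i-1)h,ih]$, with $h=\eta^{5/2}$. With probability tending to $1$, each of $X$, $L$ and $L'$ varies by at most $\eta$ on each of them. The integral is then at most $\eta$ times the number of $i$ such that $|X_{ih}|\le2\eta$ and $|L_{ih}-z|\le3\eta$. This product has expectation at most $C\eta^3h^{-1}\log(2+T/h)$, which tends to $0$.
\end{proof}

\begin{prop}\label{isolated}{\bf (Polynomial isolation)}

There is an absolute constant $\alpha>0$ with the following property. Consider a cascade $X^0,\dots,X^n$ with any starting point, and one of its particles $k$. Let $\sigma_\ell=\inf\{t:L^k_t>\ell\}$, and let $U$ be uniform on $[0,1]$ and independent of the cascade. Then for all $r>0$,
$$P\big[\exists j\ne k:\ |X^j_{\sigma_U}|\le r\big]\le8n\,r^\alpha .$$
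\end{prop}

\begin{proof}
Let $m(x,r)$ be the number of $j\ne k$ such that $|x_j|\le r$, and put $a=1/200$.

\paragraph{First step:} there is an absolute constant $K\ge2$ such that, whenever $x_k=0$,
\begin{equation}\label{half}
\E_x\,m(X_{\sigma_{aU}},1/K)\le\frac12\,m(x,1)+\frac1{16}\sum_{i\ge0}2^{-i}m(x,2^i).
\end{equation}
Write $\sigma=\sigma_{aU}$, and say that a particle survives if it is within $1/K$ of $0$ at time $\sigma$. By~\eqref{tail}, $P[\sigma>y^2]\le a/y$ and $\E[\sigma\wedge y^2]\le2ay$. By Doob's inequality, a given particle moves by $y$ before time $\sigma$ with probability at most $3a/y$. So for $i\ge1$, a particle with $2^{i-1}<|x_j|\le2^i$ survives with probability at most $12a2^{-i}$.

Now list the particles with $|x_j|\le1$, including $k$, in the order of their indices. Let $i<j$ be neighbours in this list. With probability at least $1-3a$, the particle $i+1$ moves by less than $1$ before $\sigma$. Then the particles strictly between $i$ and $j$ do not vanish, and by rigidity
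$$X^j=x_j\pm(|X^i|-|x_i|-L^i)\quad\text{on }[0,\sigma],$$
with a sign determined by $x$. If moreover $i$ and $j$ both survive, then $|X^i_\sigma|\le1/K$ and $|L^i_\sigma-z|\le2/K$, for a number $z$ determined by $x$. Given the cascade, the law of $\sigma$ is dominated by $a^{-1}dL^k$. So by~\eqref{tail} and Lemma~\ref{pair}, this last event has probability at most $a$ once $K$ is large enough. Two neighbours thus both survive with probability at most $4a$.

The list has $m(x,1)$ pairs of neighbours. Let $D$ be the number of pairs in which both survive. Counting the survivors pair by pair gives at most $m(x,1)+D$. On each side of $k$, every survivor is counted twice, except the one at the end of the list, whose deficit is made up by $k$ itself. Hence there are at most $(m(x,1)+D)/2$ survivors other than $k$ in the list. This proves~\eqref{half}.

\paragraph{Second step:} iteration. For an arbitrary starting point, put $u(r)=\E\,m(X_{\sigma_U},r)$. If $U'$ is another independent uniform variable, the laws of $U$ and $U+arU'$ are within $r$ in total variation. The Markov property at $\sigma_U$, scaling and~\eqref{half} give
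$$u(r/K)\le nr+\frac12\,u(r)+\frac1{16}\sum_{i\ge0}2^{-i}u(2^ir).$$
Choose $\alpha\in(0,1/2]$ with $K^\alpha\le8/7$. The bound $u(r)\le8nr^\alpha$ is obvious for $r\ge1/K$. If it holds on $[r,\infty)$ with $r\le1$, then $u(r/K)\le nr+6nr^\alpha\le8n(r/K)^\alpha$. It therefore holds for all $r$.
\end{proof}

\section{Amplification of small perturbations}\label{amplification}

In this section the random variables depend on a small parameter $\delta>0$, and possibly on a starting point. An event is called {\it negligible} if its probability is at most $C\delta^c$, with constants which depend neither on $\delta$ nor on the starting point.

\subsection{Exponent of a conditional law}

\begin{defi}{\bf (Exponent)}

A random vector $Y$ has exponent $\theta$ given a random variable $V$ if, for every $\theta'>\theta$, the event $\{Y\in A_V\}$ is negligible, uniformly over the measurable sets $A$ whose sections $A_v$ have Lebesgue measure at most $\delta^{\theta'}$.
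\end{defi}

Let $f(\cdot\,|\,V)$ be the conditional density of $Y$, taken to be infinite on a null set carrying the singular part of the conditional law. Then $Y$ has exponent $\theta$ if and only if $\{f(Y|V)>\delta^{-\theta'}\}$ is negligible for every $\theta'>\theta$. Indeed the set $\{f(\cdot\,|\,v)>\delta^{-\theta'}\}$ has measure at most $\delta^{\theta'}$, and the converse follows by integration.

\begin{lemm}\label{rules}{\bf (Rules for exponents)}
\begin{enumerate}
\item The exponent is preserved if one replaces $V$ by a function of $V$, adjoins to $V$ a variable conditionally independent of $Y$ given $V$, translates $Y$ by a function of $V$, or modifies $(V,Y)$ on a negligible event.
\item If $Y_i$ has exponent $\theta$ given $(V,Y_1,\dots,Y_{i-1})$ for $i=1,2,3$, then $(Y_1,Y_2,Y_3)$ has exponent $3\theta$ given $V$.
\item Suppose that $(Y,Y')$ has exponent $\theta$ given $V$, where $Y'$ is real and $\{|Y'|>1\}$ is negligible. Then $Y$ has exponent $\theta$ given $(V,Y')$.
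\end{enumerate}
\end{lemm}

\begin{proof}
The first point is immediate from the definition or from its density form. The second follows by multiplying conditional densities. For the third, if the sections $A_{v,y'}$ have measure at most $\delta^{\theta'}$, then $\{(y,y'):|y'|\le1,\ y\in A_{v,y'}\}$ has measure at most $2\delta^{\theta'}$.
\end{proof}

\subsection{Local time at a diffuse level}

Write $L^z(\omega)$ for the total local time of a stopped path $\omega$ at level $z$.

\begin{lemm}\label{twolevels}{\bf (Difference of local times at two levels)}

Let $\omega$ be a Brownian motion started at $0$ and stopped on leaving $(-\eta,\eta)$. Let $z\ne z'$ belong to $[-\eta/2,\eta/2]$. On the event that $\omega$ hits $z$, the variable $L^z(\omega)-L^{z'}(\omega)$ has a density bounded by $C(\eta|z-z'|)^{-1/2}$.
\end{lemm}

\begin{proof}
By scaling we take $\eta=1$. Put $d=|z-z'|$. Call sojourn a stretch of the path which begins at a hit of $z$ and lasts until the path hits $z'$ or is stopped, and let $n$ be the number of successive sojourns. The local time at $z$ during a sojourn is exponential with rate at most $2/d$, and is independent of the point where the sojourn ends. The local time at $z'$ does not increase during sojourns. So given $n\ge1$ and $L^{z'}(\omega)$, the variable $L^z(\omega)$ has a gamma density bounded by $C/(d\sqrt n)$.

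Each sojourn is the last one with a probability between $d/2$ and $4d$. Hence $P[n=i]\le4d(1-d/2)^{i-1}$ for $i\ge1$, and $\E[n^{-1/2};n\ge1]\le C\sqrt d$.
\end{proof}

\begin{lemm}\label{amplify}{\bf (Amplification lemma)}

Let $\kappa>0$ and $\eta=\delta^\kappa$. Let $V$, $Z=(Z_1,Z_2)$, $H$ and $\omega=(\omega_1,\omega_2)$ be random variables such that:
\begin{itemize}
\item given $(V,Z,H)$, the paths $\omega_1,\omega_2$ are independent Brownian motions stopped on leaving $(-\eta,\eta)$ and conditioned on their exit points, and these points are functions of $V$;
\item $Z$ has exponent $\theta$ given $V$, and $\{\max_i|Z_i|>\eta^2\}$ is negligible.
\end{itemize}
Then $Y=H-L^{Z_1}(\omega_1)-L^{Z_2}(\omega_2)$ has exponent $\theta/4+\kappa/2$ given $(V,\omega)$.
\end{lemm}

\begin{proof}
Fix $\theta'>\theta$. Let $\Gamma$ be the event that $f(Z|V)\le\delta^{-\theta'}$ and that, for $i=1,2$, we have $|Z_i|\le\eta^2$ and $\omega_i$ hits $Z_i$. Its complement is negligible, because $\omega_i$ misses a given level in $[-\eta^2,\eta^2]$ with conditional probability at most $2\eta$.

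Given $V$, take a copy $(Z',H')$ of $(Z,H)$ independent of $(Z,H,\omega)$, and define $Y'$ and $\Gamma'$ with the same $\omega$. Apply Lemma~\ref{twolevels} to the index $i$ for which $|Z_i-Z'_i|$ is larger. Conditioning on the exit point costs at most a factor $2$, so for $h>0$,
$$P\big[|Y-Y'|\le h,\ \Gamma\cap\Gamma'\ \big|\ V,Z,H,Z',H'\big]\le Ch\,(\eta|Z-Z'|)^{-1/2}.$$
A subprobability on $\R^2$ with density at most $D$ integrates $|z-\cdot|^{-1/2}$ to at most $CD^{1/4}$. Therefore
$$P\big[|Y-Y'|\le h,\ \Gamma\cap\Gamma'\big]\le Ch\,\delta^{-\kappa/2-\theta'/4}.$$
Given $(V,\omega)$, the two copies are independent with the same law. Letting $h\to0$, we see that the conditional law of $Y$ restricted to $\Gamma$ has a density $\rho$ with $\E\int\rho^2\le C\delta^{-\kappa/2-\theta'/4}$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{A schedule of kicks and visits}\label{schedule}

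Fix an integer $g\ge1$, on which the constants may now depend, and put $\kappa=3^{-g}$ and $\eta=\delta^\kappa$. Let $X^0,\dots,X^g$ be a cascade with $|x_j|\le1$ for $j<g$. Define words on the letters $0,\dots,g-1$ by
$$\mathsf m_1=0,\qquad \mathsf m_{j+1}=\mathsf m_j\ j\ \mathsf m_j\ j\ \mathsf m_j .$$
The copies of $\mathsf m_j$ in the recursive decomposition of $\mathsf m_g$ are called blocks of order $j$.

We execute the letters of $\mathsf m_g$ one after the other. To execute the letter $j$, we first wait until $L^j$ has increased by a fresh uniform variable on $[0,1]$. If $j=0$, the letter ends there and this time is a {\it kick time}. If $j\ge1$, we then wait until $X^j$ leaves $(-\eta,\eta)$, and this last period is a {\it visit}. Let $S$ be the time at which the word ends. Let $\mathcal R$ consist of the path $X^0$ and the uniform variables.

To the kick times $\tau_i$ we attach kicks $\xi_i$, uniform on $[0,\delta]$ and independent of each other and of $\mathcal R$. The kicked particles are
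$$Y^1_t=X^1_t-\sum_i\xi_i\I_{\{\tau_i\le t\}},\qquad Y^{j+1}_t=x_{j+1}+\int_0^t\sgn(Y^j_{u-})\,dY^j_u .$$
We write $Y^{<j}=(Y^1,\dots,Y^{j-1})$. The schedule is a function of $\mathcal R$ and does not depend on the kicks.

\begin{lemm}\label{close}{\bf (Duration and size of the perturbation)}

For $t\ge2$ we have $P[S>t]\le Ct^{-1/2}\log^Ct$. Outside a negligible event, $|Y^j-X^j|\le\eta^2$ on $[0,S]$ for $1\le j\le g$.
\end{lemm}

\begin{proof}
Let $T_i$ be the time at which the $i$th letter ends, with $T_0=0$, and let $j$ be the next letter. A visit has mean duration at most $1$. By~\eqref{tail} and the Burkholder--Davis--Gundy inequality,
$$P[T_{i+1}>3t]\le P[T_i>t]+\frac{2+\E|X^j_{T_i\wedge t}|}{\sqrt t}\le P[T_i>t]+C\,\frac{1+\E\sqrt{T_i\wedge t}}{\sqrt t}.$$
The first assertion follows by induction, each letter adding at most one logarithm.

Put $T=\delta^{-\kappa}$, so that $\{S>T\}$ is negligible, and $\Delta_j=\E\sup_{[0,T]}|Y^j-X^j|^2$. Both $X^j$ and $Y^j$ are integrals of products of signs, with respect to $X^1$ and $Y^1$ respectively. Doob's inequality gives
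$$\Delta_j\le C\delta^2+C\sum_{1\le i<j}\int_0^TP[X^i_tY^i_t\le0]\,dt\le C\delta^2+CT\sum_{1\le i<j}\Delta_i^{1/3}.$$
Here we used $P[X^i_tY^i_t\le0]\le y/\sqrt t+\Delta_i/y^2$ with $y=\Delta_i^{1/3}$. By induction, $\Delta_j\le CT^{3/2}\delta^{2\cdot3^{1-j}}\le C\delta^{9\kappa/2}$. Since $\eta^4=\delta^{4\kappa}$, Markov's inequality gives the second assertion.
\end{proof}

Define $\theta_1=1$ and $\theta_{j+1}=3\theta_j/4+\kappa/2$. Then $\theta_g\le(3/4)^{g-1}+2\cdot3^{-g}$, which tends to $0$ as $g\to\infty$.

\begin{prop}\label{blocks}{\bf (Effect of a block)}

Consider a block of order $j$, ending at time $S'$. Then $Y^j_{S'}$ has exponent $\theta_j$ given $\mathcal R$, the kicks outside the block, and $Y^{<j}_{S'}$.
\end{prop}

\begin{proof}
For $j=1$, the conditional law is uniform on an interval of length $\delta$. Assume the result for $j<g$ and take a block of order $j+1$. It consists of three blocks of order $j$, ending at times $S_1,S_2,S_3$, and of two letters $j$.

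\paragraph{First step:} the levels during the two visits are diffuse, even given the final position. Let $V_0$ consist of $\mathcal R$, the kicks outside the large block, and the values of $Y^{<j}$ at $S_1,S_2,S_3$. The variable $(V_0,Y^j_{S_1},\dots,Y^j_{S_{i-1}})$ is a function of $\mathcal R$, of the kicks outside the $i$th small block, and of $Y^{<j}_{S_i}$. By the induction hypothesis and Lemma~\ref{rules}, the triple $(Y^j_{S_i})_{i\le3}$ has exponent $3\theta_j$ given $V_0$. As $|Y^j_{S_3}-X^j_{S_3}|\le1$ outside a negligible event, the pair $(Y^j_{S_1},Y^j_{S_2})$ has exponent $3\theta_j$ given $V_1=(V_0,Y^j_{S_3})$.

Let $-Z_i$ be the value of $Y^j$ at the beginning of the visit which follows $S_i$. By triangularity, it differs from $Y^j_{S_i}$ by a function of $V_0$. So $Z=(Z_1,Z_2)$ has exponent $3\theta_j$ given $V_1$. Since $X^j=0$ at the beginning of these visits, $|Z_i|\le\eta^2$ outside a negligible event.

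\paragraph{Second step:} the visits are independent of the rest. Let $\omega_1,\omega_2$ be the paths of $X^j$ during the two visits. By Proposition~\ref{isolated} and Lemma~\ref{close}, outside a negligible event we have $|X^i|\ge3\eta$ for $0\le i<j$, and $|Y^i-X^i|\le\eta$ for $1\le i<j$, at the beginning of both visits. By rigidity these particles then keep their signs during the visits, and $Y^i$ has the sign of $X^i$.

We may therefore modify the construction, on a negligible event only, by the following rule: during each of the two visits, the signs of $X^i$ and $Y^i$ for $i<j$ are replaced in the integrals by the sign of $X^i$ at the beginning of the visit. Then $Y^j=\omega_i-Z_i$ during the $i$th visit. Moreover, the positions of the particles of index at most $j$ at the end of a visit depend on its path only through the exit point.

Cut the two visits out of the path of $X^0$ on $[0,S_3]$. Let $V$ consist of the three remaining pieces, each with its own time origin, the two exit points, the uniform variables, and the components of $V_1$ other than $\mathcal R$. The letters of the block involve only particles of index at most $j$. So by the strong Markov property, given $V$ and all the kicks, $\omega_1$ and $\omega_2$ are independent stopped Brownian motions conditioned on their exit points.

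\paragraph{Third step:} conclusion. Tanaka's formula on each visit gives
$$Y^{j+1}_{S_3}=H-L^{Z_1}(\omega_1)-L^{Z_2}(\omega_2),$$
where $H$ is a function of $V$ and the kicks. Outside a negligible event $V$ is a function of $V_1$, so $Z$ has exponent $3\theta_j$ given $V$. By Lemma~\ref{amplify}, $Y^{j+1}_{S_3}$ has exponent $\theta_{j+1}$ given $(V,\omega)$. Adjoining the increments of $X^0$ after $S_3$, which are independent of the past, we recover $\mathcal R$. The kicks outside the block and $Y^{<j+1}_{S_3}$ are part of $V$. This completes the induction.
\end{proof}

\section{Conditional law of an iterate}\label{conditional}

\subsection{Realization of the kicks by loops}

\begin{prop}\label{onescale}{\bf (Diffuseness at one scale)}

For every $\eps>0$ there are constants $g$, $c$ and $C$ with the following property. Let $g\le k\le N$, and let $X=(X^0,\dots,X^k)$ be a cascade with $|x_j|\le1$ for $k-g\le j<k$. Let $\e$ be an independent exponential variable of mean $t\ge2$. If the sections of $A\subset\R^k\times\R$ have measure at most $N^{-\eps}$, then
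$$P[X_\e\in A]\le CN^{-c}+Ct^{-1/2}\log^Ct .$$
\end{prop}

\begin{proof}
Put $\delta=N^{-4/\alpha}$ and choose $g$ such that $4\theta_g/\alpha<\eps$. Shift the indices so that the particle $k-g$ becomes the particle $0$, and carry out the construction of Section~\ref{schedule}.

At each kick time $\tau_i$, insert in the driving path $\beta$ a loop: an independent Brownian motion, run until its local time at $0$ reaches $\xi_i$. By the strong Markov property, the resulting path is a Brownian motion. The cascade $\widetilde X$ which it drives from $x$ therefore has the law of $X$. Outside a negligible event, the following holds at every kick time.
\begin{itemize}
\item The loop lasts at most $\delta$ and stays in $(-\sqrt\delta,\sqrt\delta)$. Each condition fails with probability at most $\sqrt\delta$.
\item The particles of negative index are at distance more than $\sqrt\delta$ from $0$. By Proposition~\ref{isolated}, this fails with probability at most $8N\delta^{\alpha/2}=8\delta^{\alpha/4}$.
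\item Just before the kick, $|Y^j|\ge\eta>\sqrt\delta+\delta$ for $1\le j<g$, by Proposition~\ref{isolated} and Lemma~\ref{close}.
\end{itemize}
In that case the particle $0$ follows the loop up to sign, and no other particle of index less than $g$ vanishes meanwhile. At the end of the loop the particles of index at most $0$ are back where they were. The particle $1$ has moved by $-\xi_i$, and the following ones have moved rigidly with it. This is exactly the effect of the kick. So if $\ell$ denotes the total duration of the loops, then
$$\widetilde X_{u+\ell}=(X^{\le0}_u,Y^1_u,\dots,Y^g_u)\quad\text{for all }u\ge S .$$

On $\{\e\ge S\}$, the variables $X^{\le0}_\e$, $Y^{<g}_\e$ and $Y^g_\e-Y^g_S$ are functions of $(\beta,\mathcal R,\e,Y^{<g}_S)$. Given the latter, $Y^g_S$ has exponent $\theta_g$ by Proposition~\ref{blocks}, because the kicks are independent of $(\beta,\mathcal R,\e)$. Since $N^{-\eps}=\delta^{\alpha\eps/4}$, the event $\{\widetilde X_{\e+\ell}\in A,\ \e\ge S\}$ is negligible. By lack of memory,
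$$P[\widetilde X_\e\in A]\le P[\e<\ell]+P[\widetilde X_{\e+\ell}\in A]\le C\delta^c+P[\e<S].$$
Finally $P[\e<S]\le\E[1\wedge(S/t)]\le Ct^{-1/2}\log^Ct$ by Lemma~\ref{close}.
\end{proof}

\subsection{Summation over scales}

\begin{proof}[Proof of Theorem~\ref{diffuse}]
We may assume that $N$ is large. Take $g$ and $c$ from Proposition~\ref{onescale}. Choose an integer $p$ with $1/p<\min(c,\eps)$, and put $\lambda=N^{2/p}$. Let $\tau_p$ be exponential with mean $\lambda^{-p}$. For $i=p-1,\dots,0$, let $\tau_i-\tau_{i+1}$ be $0$ with probability $1/\lambda$, and otherwise exponential with mean $\lambda^{-i}$, all these variables being independent of each other and of $B$. Laplace transforms show that $\tau_i$ is exponential with mean $\lambda^{-i}$, so we may take $\e=\tau_0$.

Put $V_i=(B^0_{\tau_i},\dots,B^{k-1}_{\tau_i})$ and $r_i=\lambda^{-i/2}\log N$. Let $G_i$ be the event that the last $g$ coordinates of $V_i$ are bounded by $r_i$ in absolute value. Each $|B^j_{\tau_i}|$ is exponential with mean $\lambda^{-i/2}/\sqrt2$, so $P[G_i^c]\le g/N$.

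Let $V=(V_0,\dots,V_p)$. By triangularity and the Markov property, $B^k_{\tau_p}$ and the increments $B^k_{\tau_i}-B^k_{\tau_{i+1}}$ are independent given $V$, and the conditional law of the $i$th increment depends only on $(V_{i+1},V_i)$. Split this law into the part where its density is at most $N^\eps/r_{i+1}$, and a remainder of mass $q_i$. The remainder is carried by a set of measure at most $r_{i+1}N^{-\eps}$. Proposition~\ref{onescale}, applied after scaling by $r_{i+1}$ and thus with $t=\lambda/\log^2N$, gives
$$\E[q_i\,|\,V_{i+1},\dots,V_p]\le K\lambda^{-1/2}\quad\text{on }G_{i+1},\qquad\text{where }K=C\log^CN .$$
Expand the convolution of these laws according to the smallest $i$ for which the bounded part is used. This yields
$$P[B^k_\e\in A_{V_0}\,|\,V]\le\sum_{i=0}^{p-1}q_0\cdots q_{i-1}\,\frac{wN^\eps}{r_{i+1}}+q_0\cdots q_{p-1}.$$
Taking expectations on $G_1\cap\dots\cap G_p$ by successive conditioning, we obtain
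$$P[B^k_\e\in A_{V_0}]\le pK^p\,wN^\eps\sqrt\lambda+\frac{K^p+pg}{N}\le CN^{2\eps}w .$$
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Emptying an interval}\label{walls}

In this section $X^0,\dots,X^{N-1}$ is a cascade, and its driving motion $\beta$ is called the cursor. When $X^0,\dots,X^{k-1}$ are nonzero, the {\it wall} of the particle $k$ is
$$b_k=\beta-X^k\prod_{j<k}\sgn X^j .$$
Thus $X^k=0$ exactly when the cursor is at $b_k$. By rigidity, $b_0,\dots,b_k$ do not move as long as the cursor avoids $b_0,\dots,b_{k-1}$. We write ``the walls in $(p,q)$'' for the walls whose index lies in $(p,q)$, and similarly for other ranges of indices.

All our operations begin and end with the cursor at $0$. Each has a mirror image, obtained by exchanging left and right. We put
$$\Lambda=2+\lceil\log_2N\rceil,\qquad\theta=\frac1{10\Lambda}.$$

\subsection{Pushes}

\begin{defi}{\bf (Handles)}

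The particle $p$ is a left handle for the room $(b_p,b)$, with clearance $d_p\in(0,1]$, if $-2\le b_p\le-1$ and $1\le b\le2$, and if the walls of index less than $p$ avoid $[b_p-d_p,b)$. Right handles are defined symmetrically.
\end{defi}

\begin{lemm}\label{push}{\bf (Push lemma)}

Let $p$ be a left handle, $q>p$, $\ell\ge0$ and $h>0$. Suppose that the walls in $(p,q)$ avoid $[b_p-\ell-h,1)$. Consider the following event: the cursor reaches $b_p$ before $1$; its first excursion from $b_p$ to attain distance $d_p$ begins at a local time in $[\ell,\ell+h]$; and this excursion reaches $0$.

This event has probability at least $c\min(d_p,h)\,e^{-\ell/d_p}$. When that excursion reaches $0$, the walls of index at most $p$ have not moved, and the walls in $(p,q]$ have been translated to the right by a common amount in $[\ell,\ell+h]$.
\end{lemm}

\begin{proof}
Excursion theory bounds the probability below by $\frac13e^{-\ell/d_p}(1-e^{-h/d_p})\,d_p/4$. The cursor stays in $[b_p-d_p,1)$, so the particles of index less than $p$ do not vanish, and $|X^p|=|\beta-b_p|$. Let $l$ be the local time accumulated at $b_p$, and let $k\in(p,q]$. As long as the particles in $(p,k)$ do not vanish, we have, with the initial value of $b_k$ and a constant sign,
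$$\pm X^k=b_p+|\beta-b_p|-(b_k+l).$$
Here $b_p+|\beta-b_p|$ stays in $[b_p,1)$, while for $k<q$ the point $b_k+l$ stays outside this interval. By induction no particle in $(p,q)$ vanishes. The formula thus holds until the end for all $k\in(p,q]$, and shows that the new wall is $b_k+l$.
\end{proof}

We call this event a {\it push} at $p$, and minus the logarithm of its probability its {\it cost}. The particle $q$ may vanish during the push, and nothing is claimed about the walls of index greater than $q$.

One special case will be used repeatedly. Suppose that $b_q<b_p$ and that the walls in $(p,q)$ avoid $[b_q-d,1)$, where $d\le\theta$. The push with $\ell=b_p-b_q+d/2$ and $h=d/2$ brings $b_q$ into $[b_p+d/2,b_p+d]$. Afterwards no wall of smaller index lies in $[b_q-d/3,b_q]$. We say that $q$ is {\it drawn in} by $p$ with parameter $d$, and we give it the clearance $d/3$.

\subsection{Search for the next handle}

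Let $n$ be a left handle for a room $(a,b)$ containing $(-1-2\theta,1+2\theta)$. We look for a wall with a long empty interval on its left. The difficulty is that walls may creep in from the left by small steps. In that case we change handle and look twice as far.

The search examines the particles $n+1,n+2,\dots$ in order, and proceeds in rounds. A round has a left handle $p$ and a range $R$; in the first round $p=n$ and $R=32$. It begins with $\rho=b_p-R$, $f=b$ and $i=1$. Put
$$u_i=\frac{\theta}{i\Lambda},\qquad v_i=\frac{R}{2i\Lambda}.$$
If the wall $y$ of the examined particle is outside $(\rho,f)$, we pass to the next particle. Otherwise we apply the relevant rule below.
\begin{enumerate}
\item If $y>f-u_i$, replace $f$ by $y$, increase $i$ by $1$ and continue.
\item If $y<\rho+\min(v_i,8)$, replace $\rho$ by $y$, increase $i$ by $1$ and continue.
\item If $\rho+v_i\le y<\rho+8$, draw the particle in by $p$ with parameter $\frac12\min(v_i,\theta/\Lambda)$. Begin a new round with this particle as handle and with range $2R$.
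\item If $\rho+8\le y\le f-u_i$, call the particle $q$, put $d_q=u_i/2$ and stop.
\end{enumerate}

\begin{lemm}\label{search}{\bf (Outcome of a search)}

Rule 3 is applied at most $2\Lambda$ times. If the search runs out of particles, no wall lies in $(-1,1)$. Otherwise it ends with indices $n\le p<q$ such that:
\begin{enumerate}
\item the walls of index at most $n$ have not moved, $a\le b_p\le a+\theta$, the particle $p$ is a left handle for $(b_p,b)$, and the walls in $(n,p)$ avoid $(b_p,8)$;
\item $b_q+d_q<b$, and the walls in $(p,q)$ avoid both $(b_q-8,b_q+d_q]$ and $(b_q-8,1)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $\sum_{i\le N}1/i\le\Lambda$, we always have $f\ge b-\theta$ and $\rho\le b_p-R/2$. The walls already examined in the current round lie outside $(\rho,f)$, so the drawing in of rule 3 is allowed. That rule requires $v_i<8$, that is,
\begin{equation}\label{range}
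R<16\,i\Lambda .
\end{equation}
As $i\le N$ and $R$ doubles each time, the rule is applied at most $2\Lambda$ times. Each application moves the left end of the room by at most $\theta/(2\Lambda)$. It translates the walls of the round by at least $R/2-8\ge8$, so those which were on the right end up beyond $8$. Those which were on the left remain on the left of the old handle. This proves point 1. Point 2 restates the condition of rule 4. If the particles run out, all the walls avoid $(b_p,f)$, which contains $(-1,1)$.
\end{proof}

After a search, for any $z\in[b_q,5]$, we can push at $p$ with $\ell=z-b_q$ and $h=\theta$, because $b_p-\ell-h>b_q-8$. We say that $q$ is {\it sent to} $z$. Afterwards $b_q\in[z,z+\theta]$, and the walls in $(p,q)$ still avoid $(b_q-8,b_q+d_q]$.

\subsection{Recovering the lost room}

Each search narrows the room. To recover the loss, we let handles accumulate on one side and then remove them all by a single push from the other side. Put $D_l=6-9l\theta$, so that $5\le D_l\le6$ for $0\le l\le\Lambda$.

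We define procedures $\Pi_l$, starting from a left handle $n$ for a room $(a,b)$. The procedure $\Pi_0$ does nothing. The procedure $\Pi_{l+1}$ has four steps.
\begin{enumerate}
\item Make a search, which gives $p<q$. If $b_q<b-2\theta$, send $q$ to $b-2\theta$.
\item Starting from the right handle $q$ for the room $(b_p,b_q)$, apply the mirror image of $\Pi_l$ twice in succession.
\item Make a mirror search, which gives $p'<n'$. Send $n'$ leftwards to $z=b-D_l+2\theta$.
\item Draw $n'$ in by $p$, with parameter $d_{n'}$.
\end{enumerate}
Everything stops as soon as a search runs out of particles.

\begin{prop}\label{recursion}{\bf (Effect of $\Pi_l$)}

Let $l\le\Lambda$ and suppose that $(a,b)$ contains $(-1-8l\theta,1+8l\theta)$. Then all the operations of $\Pi_l$ are allowed. Unless the particles run out, $\Pi_l$ ends with a left handle $n'\ge n$ for a room $(a',b)$ with $a\le a'\le a+2\theta$. The walls of index at most $n$ have not moved, and the walls in $(n,n')$ avoid $(a',a+D_l)$.
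\end{prop}

\begin{proof}
The case $l=0$ is trivial. We pass from $l$ to $l+1$.

After step 1, we have $b-2\theta\le b_q$ and $b_q+d_q<b$. By Lemma~\ref{search}, $q$ is a right handle for $(b_p,b_q)$ with clearance $d_q$. The two rooms used in step 2 contain $(a+\theta,b-4\theta)$, so the induction hypothesis applies to them. The room used in step 3 contains $(a+\theta,b-6\theta)$, so the search is allowed. As $-5\le z<-2$, the sending is allowed too.

By Lemma~\ref{search} and the induction hypothesis, at the end of step 3:
\begin{itemize}
\item the walls of index at most $p$ have not moved since step 1;
\item the walls in $(p,p']$ avoid $(b-D_l,\,b-7\theta)$;
\item $b_{n'}\in[z-\theta,z]$, and the walls in $(p',n')$ avoid $[b_{n'}-d_{n'},\,b_{n'}+8)$.
\end{itemize}
Since $d_{n'}<\theta$, all the walls in $(p,n')$ avoid $[b_{n'}-d_{n'},1)$, and step 4 is allowed.

That step brings $b_{n'}$ to a point $a'\in(b_p,a+2\theta]$, by a translation of at least $a-z$. The walls in $(p,p']$ which were on the right are now at least at
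$$b-7\theta+a-z=a+D_{l+1},$$
and the others are on the left of $b_p$. The walls in $(p',n')$ avoid $(a',a'+8)$, and those in $(n,p]$ avoid $(b_p,8)$. As $a+D_{l+1}>b$, the particle $n'$ is a left handle for $(a',b)$.
\end{proof}

The procedure $\Pi_\Lambda$ contains at least $2^\Lambda>N$ searches, and each completed search uses up a particle. Started from the room $(-2,2)$, it therefore runs out of particles and leaves no wall in $(-1,1)$.

\subsection{Total cost}

Call a particle {\it costly} if its wall, at the moment it is examined, belongs to $(\rho,\rho+8)\cup(-34,2)$. This set has measure at most $44$.

\begin{prop}\label{cost}{\bf (The cost is almost linear)}

Start $\Pi_\Lambda$ from the handle $0$, with room $(-2,2)$ and clearance $1$. If $M$ is the number of costly particles, the sum of the costs of all the pushes is at most $C\Lambda^4(M+1)$.
\end{prop}

\begin{proof}
Give each search the weight $m$ equal to $1$ plus its number of costly particles. A particle subject to rule 1, 2 or 3 is costly, and so is a particle subject to rule 4 in a first round. Hence the counter $i$ never exceeds $m$, and every completed search has a costly particle. The weights thus add up to at most $2M+1$.

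A search produces at most $2\Lambda+1$ handles, and their clearances are at least $c/(\Lambda^2m)$. A handle is used in at most two pushes: at the end of the round which it begins, and possibly in a step 4. These pushes have bounded length $\ell$, except for the first push of a handle produced by rule 3. If such a handle comes from a round of range $R$, then $\ell\le2R+8$ and its clearance is $\frac16\min(R/(2i\Lambda),\theta/\Lambda)$. By~\eqref{range}, the ratio of $\ell$ to the clearance is at most $C\Lambda^3m$ in all cases.

Every tolerance $h$ is at least $c/(\Lambda^2N)$. So by Lemma~\ref{push}, the pushes at the handles produced by a search of weight $m$ cost at most $C\Lambda^4m$ altogether. Those at the handle $0$ cost at most $C\Lambda$.
\end{proof}

\section{Proof of the trapping theorem}\label{end}

Fix $0<s<t$ and a small $\eps>0$, and put $w=N^{-1/3-2\eps}$. Let $\e$ be an exponential variable of mean $1$ independent of $B$, and let $\tau$ be the first time after $\e$ at which $|B^0|=2w$. We have $P[\tau\le s/2]\ge c$ for all large $N$.

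Consider the cascade $X^k_u=w^{-1}B^k_{\tau+w^2u}$, for $k<N$. Its wall $b_0$ is at $\pm2$, so the particle $0$ is a handle for the room $(-2,2)$ with clearance $1$. We run $\Pi_\Lambda$ or its mirror image. Let $\Omega_1$ be the event that all the prescribed pushes occur, one after the other. On $\Omega_1$ the procedure ends at a stopping time $\tau'$, measured on the clock of $B$.

\paragraph{First step:} few particles are costly. Let $Q$ be the law of the path up to $\tau'$ obtained by following $P$ until $\tau$, and then conditioning each successive push to occur, given the past. On $\Omega_1$, the density of $P$ with respect to $Q$ is the exponential of minus the total cost.

The conditional law of the path during a push depends only on $b_p$, $d_p$, $\ell$ and $h$. We can therefore generate the path after $\e$, under $Q$, from $(B^k_\e)_{k<N}$ and an independent source of randomness $\Xi$.

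Each particle $k\ge1$ is examined exactly once, and no decision taken before that moment involves a particle of index at least $k$. So the path of the cursor up to that moment, and the current value of $\rho$, are functions of $\Xi$ and $B^0_\e,\dots,B^{k-1}_\e$. By triangularity, the same is true of the displacement of the particle $k$ since time $\e$. Hence $k$ is costly only if $B^k_\e$ belongs to a set of measure at most $44w$ determined by $\Xi$ and $B^0_\e,\dots,B^{k-1}_\e$.

The law of $(B^k_\e)_{k<N}$ is the same under $Q$ as under $P$. Theorem~\ref{diffuse}, applied conditionally on $\Xi$, gives
$$\E_Q[M]\le g+CN^{1+\eps}w .$$

\paragraph{Second step:} the interval is emptied before time $s$. By Markov's inequality, $Q[\tau\le s/2,\ M\le N^{1+2\eps}w]\ge c/2$ for large $N$. Proposition~\ref{cost} then gives
$$P[\Omega_1,\ \tau\le s/2]\ge\exp(-N^{1+3\eps}w)=\exp(-N^{2/3+\eps}).$$
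On $\Omega_1$, the path $B^0$ stays within $3w$ of $B^0_\tau$ during $[\tau,\tau']$. Consequently
$$P[\Omega_1,\ \tau'-\tau>s/2]\le Ce^{-c/w^2}=C\exp(-cN^{2/3+4\eps}).$$
For large $N$ we deduce that $P[\Omega_1,\ \tau'\le s]\ge\frac12\exp(-N^{2/3+\eps})$.

\paragraph{Third step:} the cursor stays in the trap. At time $\tau'$ the cursor is at $0$ and no wall lies in $(-1,1)$. This means that $|B^k_{\tau'}|\ge w$ for all $k<N$. With conditional probability at least $e^{-C/w^2}$, the path $B^0$ stays within $w/2$ of $B^0_{\tau'}$ during $[\tau',\tau'+t]$. By rigidity, each $B^k$ with $k<N$ then has no zero on this interval and has oscillation at most $w$ there.

The event of Theorem~\ref{trap} therefore has probability at least $\exp(-N^{2/3+5\eps})$ for large $N$. Since $\eps$ is arbitrary, Theorem~\ref{trap} is proved, and with it Theorem~\ref{coding}. \hfill$\square$

\section{Comparison with earlier tools}\label{comparison}

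\subsection{Accessibility and exactness}

Malric~\cite{M12} and Brossard and Leuridan~\cite{BL} steer the inverse of $\T$, by prescribing finitely many signs at each step. Their aim is to reach an open set with positive probability, and the size of that probability plays no role. Our push is a forward counterpart of the jack lemma ({\it lemme du v\'erin}) of~\cite{BL}. Here, however, the number of iterates is large and the cost is the whole question. Using each handle once and leaving it in place would give $M$ handles with clearance $1/M$, hence a cost of order $M^2$. With $M\approx Nw$, the sum $M^2+w^{-2}$ is never smaller than $N$ in order of magnitude. The recursion of Proposition~\ref{recursion} is what takes us below the exponential scale.

The affine relations between iterates, which define the walls, are also the starting point of Ling's proof of exactness~\cite{Ling}. Ling shows that, typically, walls come close enough to the cursor for Prokaj's criterion~\cite{P13,P14} to apply. Theorem~\ref{trap} concerns the opposite event, that they all stay away. The heuristic of the introduction suggests that its exponent $2/3$ is sharp. A proof would need lower bounds on the conditional laws of Theorem~\ref{diffuse} which remain valid after conditioning on rare events.

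\subsection{Random walks in random scenery}

Steif~\cite{Steif} showed that the $T,T^{-1}$ process, a simple random walk together with the random scenery it reads, is not a finitary factor of an i.i.d.\ sequence in any dimension. There a trap is easy to produce, because the scenery is independent from site to site. For the L\'evy transformation the trap has to be built by the path itself.

This analogy also shows the limits of Theorem~\ref{coding}. The $T,T^{-1}$ process is not Bernoulli in dimension one~\cite{Kalikow}, whereas it is Bernoulli in dimensions three and higher~\cite{dHS}. Trapping is thus compatible with both answers. Whether $\T$ or its natural extension is measurably isomorphic to a Bernoulli shift remains open; if it is, the map from the symbols to the path cannot be finitary.

\begin{thebibliography}{99}

\bibitem{BL} J.~Brossard, C.~Leuridan, {\it Densit\'e des orbites des trajectoires browniennes sous l'action de la transformation de L\'evy}, Ann. Inst. H. Poincar\'e Probab. Statist. 48 (2012); arXiv:1208.0151.

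\bibitem{DV} M.~D.~Donsker, S.~R.~S.~Varadhan, {\it Asymptotics for the Wiener sausage}, Comm. Pure Appl. Math. 28 (1975), 525--565.

\bibitem{DS} L.~E.~Dubins, M.~Smorodinsky, {\it The modified, discrete L\'evy transformation is Bernoulli}, S\'eminaire de Probabilit\'es XXVI (1992), 157--161.

\bibitem{dHS} F.~den Hollander, J.~E.~Steif, {\it Mixing properties of the generalized $T,T^{-1}$-process}, J. Anal. Math. 72 (1997), 165--202.

\bibitem{Kalikow} S.~Kalikow, {\it $T,T^{-1}$ transformation is not loosely Bernoulli}, Ann. of Math. 115 (1982), 393--409.

\bibitem{Ling} Z.~Ling, {\it The Brownian L\'evy transformation is exact}, arXiv:2611.34609 (2026).

\bibitem{M95} M.~Malric, {\it Transformation de L\'evy et z\'eros du mouvement brownien}, Probab. Theory Related Fields 101 (1995), 227--236.

\bibitem{M03} M.~Malric, {\it Densit\'e des z\'eros des transform\'es de L\'evy it\'er\'es d'un mouvement brownien}, C. R. Acad. Sci. Paris 336 (2003), 499--504.

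\bibitem{M12} M.~Malric, {\it Density of paths of iterated L\'evy transforms of Brownian motion}, ESAIM Probab. Stat. 16 (2012), 399--424.

\bibitem{MS} K.~Marton, P.~C.~Shields, {\it The positive-divergence and blowing-up properties}, Israel J. Math. 86 (1994), 331--348.

\bibitem{P13} V.~Prokaj, {\it Some sufficient conditions for the ergodicity of the L\'evy transformation}, arXiv:1206.2485.

\bibitem{P14} V.~Prokaj, {\it On the exactness of the L\'evy-transformation}, arXiv:1407.2974.

\bibitem{RY} D.~Revuz, M.~Yor, {\it Continuous Martingales and Brownian Motion}, Springer, 1991.

\bibitem{Steif} J.~E.~Steif, {\it The $T,T^{-1}$-process, finitary codings and weak Bernoulli}, Israel J. Math. 125 (2001), 29--43.

\end{thebibliography}

\end{document}
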